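# Optimal bounds on initial system-environment entanglement and mutual information via trace distance evolution

Claude

*Autonomous unpublished manuscript*

## Abstract

A growth of the trace distance between two reduced states beyond its initial value reveals initial system-environment correlations. We show that the size of the growth also certifies entanglement and its dimensionality, for an unknown environment and an unknown interaction. When a $d$-level system is compared with an uncorrelated reference, a growth above $1-1/(kd)$ implies Schmidt number larger than $k$, and a growth above $1-1/d$ implies distillability. All these thresholds are optimal. We also prove the tight two-qubit bound on the mutual information conjectured by Hall. For maximally mixed marginals we obtain its counterpart for every $d$ and environments of unrestricted size.

## I. Introduction

The standard description of an open quantum system $S$ starts from a total state in which $S$ is uncorrelated with its environment $E$ [1]. When this assumption fails, the initial reduced state no longer determines the reduced evolution [2]. Since the environment is rarely accessible, one would like to learn about such correlations from the system alone.

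A method based on the trace distance was proposed by Laine, Piilo and Breuer [3]. If two preparations share the environmental state, their reduced states can become more distinguishable than they were initially only if one of them is correlated. Smirne, Brivio, Cialdi, Vacchini and Paris [4] observed this effect with photon pairs, comparing a correlated preparation with a product one; see also [5]. Their result establishes that correlations are present, but leaves their nature undetermined.

Later schemes detect quantum discord [6,7]. Knowledge of the interaction allows one to certify initial entanglement [8], or to detect correlations from one observable [9]. Entanglement generated by pure dephasing can be inferred from the reduced map [10], and process-matrix witnesses detect quantum memory from several measure-and-prepare operations [11].

Closest to the present work is Hall's study [12] of the distance between a state and the product of its marginals. Hall proved an entanglement criterion for two qubits and asked whether it extends to higher dimensions. He also found the tight lower bound on the mutual information of two qubits with maximally mixed marginals, extended it in part to one maximally mixed marginal, and conjectured it for all two-qubit states. To our knowledge both problems have remained open.

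Here we settle both problems and go beyond them, so that the comparison made in [4] becomes a quantitative test with optimal constants. Section II recalls the scheme. Section III derives the thresholds for entanglement and Schmidt number, and Sec. IV the bounds on the mutual information. Section V applies them to dephasing and to excitation exchange, and Sec. VI concludes.

## II. Trace distance evolution and correlation distance

Let $\rho$ be the initial total state, with marginals $\rho_S$ and $\rho_E$. We assume that $\rho_S$ has finite rank $d\ge2$. The environment is arbitrary unless otherwise stated. Dimensions, and the term "maximally mixed", always refer to the supports of the initial marginals, which the evolution is free to leave.

As in [4], we compare $\rho$ with a product state $\tau\otimes\rho_E$. The latter can be prepared by discarding the system and replacing it with one in the state $\tau$. Both total states undergo the same evolution, giving reduced states $\rho_S(t)$ and $\tau(t)$. With $D(\alpha,\alpha')=\frac12\|\alpha-\alpha'\|_1$, the measured quantity is
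$$
\Delta(t)=D(\rho_S(t),\tau(t))-D(\rho_S,\tau).
$$
Contractivity and the triangle inequality give [3]
$$
\Delta(t)\le C\equiv D(\rho,\omega),\qquad \omega=\rho_S\otimes\rho_E. \tag{1}
$$
We call $C$ the correlation distance; the quantity so named in [12] is $2C$. If the environmental states of the two preparations are at distance $\varepsilon$, Eq. (1) holds with $\Delta(t)-\varepsilon$ on the left.

The positive part of a Hermitian operator satisfies $\mathrm{Tr}X_+=\max_{0\le P\le1}\mathrm{Tr}PX$. This functional is therefore monotone, subadditive and nonincreasing under partial traces. Writing $\chi=\rho-\omega$, we have $C=\mathrm{Tr}\chi_+=\mathrm{Tr}\,\Pi\chi$, where $\Pi$ projects onto the positive eigenspaces of $\chi$.

The bound (1) can always be reached if the environment contains an additional $d$-level system in a pure state, which does not change the correlations. Take $\tau=\rho_S$, move this ancilla to an orthogonal state conditionally on $\Pi$, and swap it with $S$. Then $\Delta=C$. Optimal statements about $C$ are thus optimal statements about $\Delta$ when the dynamics is unknown.

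We will also use mixtures of states that have the same $\rho_S$ and occupy orthogonal subspaces of $E$. Both $\rho$ and $\omega$ are then direct sums, so $C$ and the mutual information are the weighted averages of their values in the blocks.

## III. Thresholds for initial entanglement

### A. Upper bound

Let $p_1,\dots,p_d$ be the eigenvalues of $\rho_S$ and $p_{\max}$ the largest one. For $\kappa\ge1$ put
$$
\nu_\kappa=\mathrm{Tr}\,(\rho-\kappa\,1\otimes\rho_E)_+ .
$$

**Theorem 1.** *For every state, every evolution and every $\kappa\geq1$,*
$$
\Delta(t)\le C\le1-\frac1{\kappa d}+\frac{p_{\max}}{\kappa}\,\nu_\kappa. \tag{2}
$$

*Proof.* Set $K=\sqrt{\rho_S}\otimes1$ and $Z=(\rho-\kappa\,1\otimes\rho_E)_+$. Conjugating $\rho\le\kappa\,1\otimes\rho_E+Z$ by $K$ gives $K\rho K\le\kappa\omega+KZK$. Hence
$$
C\le\mathrm{Tr}\,(\rho-K\rho K/\kappa)_++p_{\max}\nu_\kappa/\kappa .
$$
Let $|\Psi\rangle$ purify $\rho$ and put $|\xi\rangle=K|\Psi\rangle/\sqrt\kappa$. The first term is at most the largest eigenvalue $1-\mu$ of $|\Psi\rangle\langle\Psi|-|\xi\rangle\langle\xi|$.

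With $P_\alpha=\sum_ap_a^\alpha$ we have $\langle\xi|\xi\rangle=P_2/\kappa$ and $\langle\Psi|\xi\rangle=P_{3/2}/\sqrt\kappa$. The two-dimensional eigenvalue problem shows that $\mu$ is the smaller root of
$$
f(\mu)=\mu^2-(1+P_2/\kappa)\mu+P_{3/2}^2/\kappa .
$$
The point $1/(\kappa d)\le1/2$ lies to the left of the vertex of $f$, so it suffices to prove $f(1/(\kappa d))\ge0$. Since $P_2\ge1/d$,
$$
\kappa d\,f\!\left(\tfrac1{\kappa d}\right)=dP_{3/2}^2-1-\frac{P_2-1/d}{\kappa}\ge dP_{3/2}^2-1-(P_2-1/d). \tag{3}
$$
Put $x_a=\sqrt{dp_a}$ and denote the uniform average over $a$ by brackets. Using $\langle x^2\rangle=1$,
$$
\begin{aligned}
dP_{3/2}^2-1&=\langle x^3\rangle^2-1\ge2\langle x^3\rangle-2=\langle(x-1)^2(2x+1)\rangle,\\
P_2-1/d&=\langle(x-1)^2(x+1)^2\rangle/d .
\end{aligned}
$$
Finally, $x_a^2\le\sqrt d\,x_a\le2(d-1)x_a$, so $(x_a+1)^2\le d(2x_a+1)$. The right-hand side of Eq. (3) is therefore nonnegative. ∎

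### B. Schmidt number, distillability and negativity

A state has Schmidt number at most $k$ if it lies in the closed convex hull of the pure states of Schmidt rank at most $k$. Such states have $\nu_k=0$ [13]. Indeed, a pure state $|\varphi\rangle$ of Schmidt rank $l$ obeys $\langle\varphi|1\otimes\varphi_E^{-1}|\varphi\rangle=l$, and hence $|\varphi\rangle\langle\varphi|\le l\,1\otimes\varphi_E$. Theorem 1 then gives
$$
\Delta(t)>1-\frac1{kd}\quad\Longrightarrow\quad\text{Schmidt number of }\rho>k. \tag{4}
$$

For $k=1$ this answers Hall's question: in every dimension, a correlation distance above the classical maximum $1-1/d$ requires entanglement. It also implies $\nu_1>0$, a violation of the reduction criterion, so the state is distillable [14]. The case $k=d$ gives the overall maximum $1-1/d^2$ stated in [12].

Every threshold in Eq. (4) is optimal. For $1\le k\le d$, take an environment of dimension $kd$ and
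$$
\rho=\frac1d\sum_{m=0}^{d-1}|\varphi_m\rangle\langle\varphi_m|,\qquad
|\varphi_m\rangle=\frac1{\sqrt k}\sum_{j=0}^{k-1}|m+j\bmod d\rangle_S|j,m\rangle_E .
$$
This state has Schmidt number at most $k$. It has $d$ eigenvalues $1/d$, while $\omega$ is maximally mixed in dimension $kd^2$. Thus $C=1-1/(kd)$.

For a qubit, $1\otimes\rho_E-\rho=(\sigma_y\otimes1)\rho^{T_S}(\sigma_y\otimes1)$. Therefore $\nu_1$ is the negativity $\mathcal N=(\|\rho^{T_S}\|_1-1)/2$, and for any environment
$$
\mathcal N\ge\frac{\Delta(t)-1/2}{p_{\max}} . \tag{5}
$$
When $\rho_S$ is maximally mixed this reads $\mathcal N\ge2\Delta(t)-1$, which is optimal on the whole interval $1/2\le\Delta\le3/4$. To see this, mix a Bell state, with weight $x$, and the above state for $k=1$ on orthogonal subspaces of $E$. The result has $\mathcal N=x/2$ and $C=1/2+x/4$.

### C. Dependence on the purities

Hall also asked whether his purity-dependent criterion holds beyond two qubits. It does: every separable state satisfies
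$$
C\le\sqrt{(1-\mathrm{Tr}\rho_S^2)(1-\mathrm{Tr}\rho_E^2)} . \tag{6}
$$
By continuity it suffices to consider $\rho=\sum_iw_i\,\alpha_i\otimes\gamma_i$ with pure $\alpha_i$ and $\gamma_i$. Then
$$
\chi=\frac12\sum_{ij}w_iw_j(\alpha_i-\alpha_j)\otimes(\gamma_i-\gamma_j).
$$
Since $\|\alpha_i-\alpha_j\|_1=2\sqrt{1-\mathrm{Tr}\alpha_i\alpha_j}$, the triangle inequality gives
$$
C\le\sum_{ij}w_iw_j\sqrt{1-\mathrm{Tr}\alpha_i\alpha_j}\,\sqrt{1-\mathrm{Tr}\gamma_i\gamma_j},
$$
and Eq. (6) follows from the Cauchy–Schwarz inequality. For a nearly pure system the locally measurable threshold $\sqrt{1-\mathrm{Tr}\rho_S^2}$ is lower than $1-1/d$.

## IV. Lower bounds on the mutual information

Let $I=S(\rho\|\omega)$ be the mutual information, in nats. Write $h(p\|q)$ for the binary relative entropy and define
$$
B_q(x)=h(q+x\|q),\qquad0\le x\le1-q,
$$
with $B_q(x)=+\infty$ for larger $x$. Measuring $\Pi$ gives
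$$
I\ge L(C),\qquad L(x)=\min_{0\le q\le1}B_q(x). \tag{7}
$$
This is the optimal refinement of Pinsker's inequality for an arbitrary pair of states [15]. It does not use the fact that $\omega$ is the product of the marginals of $\rho$.

All the lower bounds in this section are nondecreasing in $C$. By Eq. (1), they remain valid when $C$ is replaced by a measured $\Delta(t)\ge0$.

### A. Two qubits

**Theorem 2.** *Every two-qubit state satisfies*
$$
I\ge\min\{B_{1/2}(C),\,B_{1/4}(C)\}. \tag{8}
$$

This is Hall's conjecture. As shown in [12], classically correlated states attain the first branch and Werner states the second, and the branches cross at $C\approx0.363$.

*Proof.* We may assume $C>0$, so that both marginals have rank two. We use the functions
$$
\phi(z)=h\!\left(\tfrac{1+z}2\Big\|\tfrac12\right)=\sum_{n\ge1}\frac{z^{2n}}{2n(2n-1)},\qquad\psi(x)=\phi(\sqrt x).
$$
The function $\psi$ is convex and vanishes at zero, so it is superadditive. Note that $B_{1/2}(x)=\phi(2x)$.

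*Step 1: a classical bound.* Let $X,Y=\pm1$ have means $a,b\in(-1,1)$ and covariance $c$. The conditional mean $M=\mathbb E[X|Y]$ has mean $a$ and variance $c^2/(1-b^2)$. Convexity and superadditivity bound the mutual information of $X$ and $Y$ by
$$
I_{\rm cl}=\mathbb E\,\psi(M^2)-\psi(a^2)\ge\phi\!\left(\frac{c}{\sqrt{1-b^2}}\right)\geq\phi(c). \tag{9}
$$
The same holds with $a$ and $b$ exchanged. This refines the classical bound $I_{\rm cl}\ge\phi(c)$ of [12].

*Step 2: reduction to one case.* As in [12], local unitaries bring $\chi$ to the form $\frac14\sum_it_i\,\sigma_i\otimes\sigma_i$. It is then diagonal in the Bell basis, and $\Pi$ has rank one, two or three.

If the rank is two, then $\Pi=(1\pm\sigma_i\otimes\sigma_i)/2$ for some $i$, and $C=|t_i|/2$. Measuring $\sigma_i$ on both qubits and using Eq. (9) gives $I\ge\phi(2C)$.

If the rank is three, then $C=-\langle\Phi|\chi|\Phi\rangle$ for a Bell state $|\Phi\rangle$. Put $q=\langle\Phi|\omega|\Phi\rangle$, which is at most $1/2$ because $\omega$ is a product. Measuring $|\Phi\rangle\langle\Phi|$ gives
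$$
I\ge h(q-C\|q)=\int_0^C\frac{(C-x)\,dx}{(q-x)(1-q+x)}\ge\phi(2C),
$$
since replacing $q$ by $1/2$ does not decrease the denominator.

It remains to prove $I\ge B_{1/4}(C)$ when $\Pi=|\Phi\rangle\langle\Phi|$.

*Step 3: a symmetric form.* Choose local bases in which $\rho_S=(1+a\sigma_z)/2$ and $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$. Average $\rho$ over the rotations $e^{i\theta\sigma_z}\otimes e^{-i\theta\sigma_z}$, which fix both $\rho_S$ and $|\Phi\rangle$.

Because $\rho_S$ is fixed, $\chi$ is replaced by its average, and concavity of the conditional entropy shows that $I$ does not increase. The averaged $\chi$ still has $|\Phi\rangle$ as an eigenvector with eigenvalue $C$, and is still nonpositive on the orthogonal complement. We can therefore assume
$$
\rho=\frac{1+a\sigma_z}2\otimes\frac{1+b\sigma_z}2+\frac c4\,\sigma_z\otimes\sigma_z+\frac y2\big(|00\rangle\langle11|+|11\rangle\langle00|\big),
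$$
where $C=c/4+y/2$. Nonpositivity on the complement gives $c\ge0$ and $y>0$.

The block spanned by $|00\rangle$ and $|11\rangle$ has trace $s=(1+ab+c)/2$. With $u=(a+b)/2$, its diagonal entries are $(s\pm u)/2$ and its eigenvalues are $(s\pm\sqrt{u^2+y^2})/2$. Consequently
$$
I=I_{\rm cl}+G(s,u^2),\qquad
G(s,v)=s\left[\psi\!\left(\frac{v+y^2}{s^2}\right)-\psi\!\left(\frac v{s^2}\right)\right], \tag{10}
$$
where $I_{\rm cl}$ is the mutual information of the diagonal of $\rho$. By convexity of $\psi$, the function $G$ increases with $v$.

We will find $\tilde c\in[c,1]$ such that, with $\tilde s=(1+\tilde c)/2$,
$$
y\le\tilde s,\qquad I\ge\phi(\tilde c)+G(\tilde s,0). \tag{11}
$$
This suffices. The last expression is the relative entropy of the distribution $\frac12(\tilde s+y,\ \tilde s-y,\ 1-\tilde s,\ 1-\tilde s)$ with respect to the uniform one. Its first entry is at least $1/4+C$, so merging the other three outcomes gives $I\ge B_{1/4}(C)$.

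If $ab\le0$, take $\tilde c=c$. Then $y\le s\le\tilde s$. Since $G(s,0)=s\phi(y/s)$ decreases with $s$, Eq. (11) follows from Eqs. (9) and (10).

*Step 4: the case $w=ab>0$.* Take $\tilde c=c/\sqrt{1-w}$. Since $\max(a^2,b^2)\ge w$ and $u^2\ge w$, Eqs. (9) and (10) give
$$
I\ge\phi(\tilde c)+G(s,w).
$$
We connect $(\tilde s,0)$ to $(s,w)$ by the path
$$
s(v)=\tfrac12\left(1+v+\tilde c\sqrt{1-v}\right),\qquad0\le v\le w,
$$
and show that $G$ is nondecreasing along it. From now on $s$ stands for $s(v)$. Define
$$
r=\frac{\tilde c}{\sqrt{1-v}},\qquad\delta=1-s=\frac{(1-v)(1-r)}2,\qquad\eta=1-2ss'=\delta+\frac{sr}2 .
$$
The condition $s(w)\le1$ means $c\le1-w$. Thus $\tilde c\le1$, $0\le r\le1$, $\delta\ge0$ and $\eta>0$. Since $(s^2-v)'=-\eta$, we have $s^2-v>y^2$ for $v<w$. The path therefore stays in the domain of $G$, and $y\le\tilde s$.

For $0<v<w$ put $z_0=\sqrt v/s$ and $z_1=\sqrt{v+y^2}/s$, so that $z_0<z_1<1$. Using $\phi'=\operatorname{artanh}z$ and $\phi-z\phi'=\frac12\ln(1-z^2)$, we find
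$$
\frac{d}{dv}G(s(v),v)=\frac{F(z_1)-F(z_0)}{2s},\qquad
F(z)=\frac{\operatorname{artanh}z}{z}+\frac{1-\eta}2\ln(1-z^2).
$$
At fixed $\eta$,
$$
F'(z)=\frac{z\,[\eta-J(z)]}{1-z^2},\qquad J(z)=(1-z^2)\sum_{n\ge0}\frac{z^{2n}}{2n+3}.
$$
It is thus enough to show $J(z)\le\eta$ for $z_0\le z<1$. We use
$$
J(z)\le\tfrac13,\qquad J(z)\le\tfrac25\sqrt{1-z^2}. \tag{12}
$$
The first bound follows by comparison with the geometric series. The second follows by comparison with the series of $(1-z^2)^{-1/2}$, because $(2n+3)\binom{2n}n4^{-n}$ equals $3$ at $n=0$, equals $5/2$ at $n=1$, and increases thereafter.

If $\eta\ge1/3$, the first bound suffices. If $\eta<1/3$, the identity $s(1-r/2)=1-\eta$ gives $s>2/3$ and $s(1-r)>4/3-s$. Moreover $\delta\le\eta$ and $2\delta sr\le\eta^2$. Hence
$$
s^2(1-z_0^2)=s^2-v=\delta^2+\frac{2\delta r}{1-r}\le\eta^2\left(1+\frac3{4-3s}\right).
$$
On $2/3\le s\le1$ the last factor is convex and lies below its chord $(9s-1)/2$, which is at most $25s^2/4$ there. Therefore $\sqrt{1-z_0^2}\le5\eta/2$, and the second bound in Eq. (12) gives $J(z)\le\eta$ for $z\ge z_0$. This proves Eq. (11). ∎

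### B. Larger systems and environments

The values $1/4$ and $1/2$ in Eq. (8) belong to a larger set. Define
$$
q_0=0,\qquad q_{n+1}=\frac1{d^2(1-q_n)} .
$$
This sequence increases to $q_\infty=\frac12\big(1-\sqrt{1-4/d^2}\big)$. Put
$$
Q_d=\{q_n,\,1-q_n:\ n\ge0\}\cup[q_\infty,1-q_\infty].
$$
Sets of this form are familiar from subfactor theory and from sums of projections [16]. The operation that generates $Q_d$ in the proof below is the castling transformation used in [17].

Let $L_d$ be the lower convex envelope of $\min_{q\in Q_d}B_q$ on $[0,1-1/d^2]$.

**Theorem 3.** *If both marginals are maximally mixed and the environment has any finite dimension, then*
$$
I\ge L_d(C). \tag{13}
$$
*Every point of the graph of $L_d$ is a limit of pairs $(C,I)$ of such states.*

*Proof.* For $\beta\ge0$ let
$$
g_\beta(q)=\max_{x\ge0}\,[\beta x-B_q(x)]=\ln[1+(e^\beta-1)q]-\beta q .
$$
The function $\min_{q\in Q_d}B_q$ is lower semicontinuous, nonnegative and zero at the origin. Its convex envelope is therefore the supremum of its affine minorants with nonnegative slope. It suffices to prove, for $\beta>0$,
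$$
\beta C-I\le\max_{q\in Q_d}g_\beta(q). \tag{14}
$$

*Step 1: eliminating the state.* Let $N$ be the dimension of $E$, and put $Y=\mathrm{Tr}_S\Pi/d$ and $A=\ln[1+(e^\beta-1)Y]$. The Gibbs variational principle and the Golden–Thompson inequality give
$$
S(\rho)+\mathrm{Tr}\rho\,(\beta\Pi-1\otimes A)\le\ln\mathrm{Tr}\big[e^{\beta\Pi}(1\otimes e^{-A})\big]=\ln(dN).
$$
Since $I=\ln(dN)-S(\rho)$ and $C=\mathrm{Tr}\rho\Pi-\mathrm{Tr}Y/N$, we obtain
$$
\beta C-I\le\frac1N\mathrm{Tr}\,g_\beta(Y). \tag{15}
$$

Now maximize the right-hand side over all projectors $\Pi$ of the same rank, a compact set. Stationarity under unitary rotations of $\Pi$ gives $[\Pi,1\otimes g_\beta'(Y)]=0$. As $g_\beta'$ is injective, a maximizer commutes with $1\otimes Y$ and splits over the eigenspaces of $Y$.

Call $q$ *admissible* if some projector $P$, for some finite environment, satisfies $\mathrm{Tr}_SP=dq\,1$. At a maximizer all eigenvalues of $Y$ are admissible. Thus Eq. (14) follows once we show that admissible numbers lie in $Q_d$.

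*Step 2: admissible numbers.* If $q$ is admissible, then $0\le q\le1$, and the projector $1-P$ shows that $1-q$ is admissible.

If $q>0$, write $P=\sum_{ab}|a\rangle\langle b|\otimes V_aV_b^\dagger$, where the $V_a$ map the range of $P$ to $E$ and satisfy
$$
\sum_aV_a^\dagger V_a=1,\qquad\sum_aV_aV_a^\dagger=dq\,1 .
$$
Then
$$
P'=\frac1{dq}\sum_{ab}|a\rangle\langle b|\otimes V_a^\dagger V_b
$$
is a projector with $\mathrm{Tr}_SP'=1/(dq)$. Hence $1/(d^2q)$ is admissible.

The increasing map $q\mapsto1-1/(d^2q)$ therefore preserves admissibility, and it sends $q_{n+1}$ to $q_n$. An admissible number in $(q_n,q_{n+1})$ would be sent into $(0,1/d^2)$ after $n$ steps, and to a negative number after one more. This is impossible. Together with the symmetry $q\mapsto1-q$, this proves Eq. (13).

*Step 3: optimality.* Suppose that $P$ realizes $0<q<1$ and that $\mathrm{Tr}_EP$ is also proportional to the identity. The state
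$$
\rho=(q+x)\frac P{\mathrm{Tr}P}+(1-q-x)\frac{1-P}{\mathrm{Tr}(1-P)} \tag{16}
$$
has maximally mixed marginals, $C=x$ and $I=B_q(x)$. Both operations of Step 2 preserve the condition on $\mathrm{Tr}_EP$. Starting from $P=0$, they realize all the $q_n$ and $1-q_n$.

For $d=2$ the remaining value $q=1/2$ is realized by $P=|00\rangle\langle00|+|11\rangle\langle11|$.

For $d\ge3$ we use the following consequence of Ref. [17]. If $dNN'\ge d^2+N^2+N'^2$, there is a pure state on $\mathbb C^d\otimes\mathbb C^N\otimes\mathbb C^{N'}$ whose three one-party marginals are maximally mixed. Its marginal on the first two factors is $P/N'$ for a projector $P$ of the required kind, with $q=N'/(dN)$. The condition reads $N^2[d^2q(1-q)-1]\ge d^2$. It holds for every rational $q\in(q_\infty,1-q_\infty)$ and suitable large $N$.

Finally, mix copies of the states (16) on orthogonal subspaces of $E$, with weights proportional to the dimensions of these subspaces. The marginals stay maximally mixed, and by Sec. II the resulting pairs $(C,I)$ approximate every convex combination. ∎

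Two consequences follow from comparison with Eq. (7). The function $g_\beta$ has its unique maximum at
$$
q^*(\beta)=\frac1\beta-\frac1{e^\beta-1},
$$
which decreases from $1/2$ to $0$. By the definition of $g_\beta$, this is the unique minimizer in Eq. (7) at
$$
x^*(\beta)=\frac{q^*e^\beta}{1-q^*+q^*e^\beta}-q^* .
$$

For a qubit, $q_n=j/(2j+1)$ with $j=n/2$. This value is realized by an environmental spin $j$, with $P$ the projector onto total spin $j-1/2$. Each $q_n$ with $n\ge1$ equals $q^*(\beta)$ for some $\beta$, so every spin contributes a branch of $L_2$ that touches $L$. In particular, Eq. (8) already fails for a three-level environment.

For $d\ge3$ we have $q_\infty<0.13$, whereas $q^*(7)>0.14$ and $x^*(7)>0.85$. Since $x^*$ is continuous and tends to zero with $\beta$, we get $L_d=L$ on $[0,0.85]$. In this range $L(C)$ is therefore the exact infimum of $I$ over all environments and all states, with no assumption on the marginals.

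## V. Dephasing and excitation exchange

In the experiment of Ref. [4] the system is effectively the qubit spanned by $|HH\rangle$ and $|VV\rangle$, and it undergoes pure dephasing. No such evolution can cross the threshold $1/2$.

To see this, let $U=|0\rangle\langle0|\otimes U_0+|1\rangle\langle1|\otimes U_1$. At a given time the environment affects the reduced state only through the unitary $W=U_1^\dagger U_0$. If $W$ has finite spectrum, measure it initially and replace the environment by the classical outcome. This gives a separable state and a dephasing evolution with the same reduced states for both preparations. Theorem 1 then yields $\Delta(t)\le1/2$, and norm approximation extends this to every $W$. The conclusion agrees with the dephasing models of Ref. [18], in which entangled and classically correlated states produce the same information flow.

Excitation exchange does cross the threshold. Consider the resonant Jaynes–Cummings coupling $g(\sigma_+\hat a+\sigma_-\hat a^\dagger)$, whose trace distance evolution was studied in [19]. Take the initial state $(|{\uparrow},0\rangle+i|{\downarrow},1\rangle)/\sqrt2$ and $\tau=\rho_S$. Both reduced states remain diagonal, with excited populations
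$$
\frac{1+\sin2gt}2\qquad\text{and}\qquad\frac{1+\cos^2(\sqrt2gt)}4 .
$$
Therefore
$$
\Delta(t)=\tfrac14\left|2\sin2gt+\sin^2(\sqrt2gt)\right|. \tag{17}
$$

At $gt=\pi/4$ this exceeds $0.70$. An observer who knows nothing about the mode or the coupling can conclude from Eq. (5) that $\mathcal N>0.40$; the true value is $1/2$. Since $\sqrt2$ is irrational, the values at $gt=\pi/4+n\pi$ come arbitrarily close to $3/4$, the largest growth possible for a qubit.

## VI. Conclusions

The growth of the trace distance relative to an uncorrelated preparation certifies more than the presence of initial correlations. Above the optimal thresholds $1-1/(kd)$ it proves distillable entanglement and Schmidt number larger than $k$, using only reduced states and the assumption of a common environmental state. For a qubit it also bounds the negativity. These conditions are sufficient but not necessary, and for a qubit they require an interaction other than pure dephasing.

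We have also found the optimal bound on the mutual information in three settings: all two-qubit states, as conjectured by Hall; maximally mixed marginals, for every $d$ and unrestricted environment size; and arbitrary marginals, for $d\ge3$ and $C\le0.85$. We have not determined whether Eq. (13) holds for arbitrary marginals in the remaining cases, which include a qubit with a large environment.
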